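\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ungor}{\"Ung\"or}

\title{Pitching Tents with the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erickson, Guoy, Sullivan, and \Ungor\ that tent pitching extends any simplicial mesh of a domain $X$ to a causal mesh of $X\times[0,T]$, in constant time per element. The only geometric step is one use of the triangle inequality. In the plane we analyze their own algorithm, with the same range of parameters and the same guaranteed progress per step. The same argument handles every dimension, without recursion. We also show that their size bounds, as printed, need two corrections, and we prove the corrected bounds.
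\end{abstract}

\section{Introduction}

Waves travel at finite speed, so a simulation can advance one small region of space while the rest stands still. Tent pitching turns this observation into a meshing algorithm. It maintains a piecewise linear surface in space-time and pushes one vertex at a time into the future, never letting the surface become steeper than causality allows. The difficulty is to show that the surface keeps moving. Over an obtuse triangle, a step that is legal now can leave no room for later steps.

Erickson, Guoy, Sullivan, and \Ungor~\cite{EGSU} overcame this difficulty with an extra constraint on each step. In this paper, we give a direct reason why their constraint works. The gradient of the new surface is the sum of two vectors. The step itself contributes one of length $\e$, and the constraint says precisely that the other has length at most $1-\e$.

Section~\ref{S:problem} states the problem and compares our results with earlier ones, and Section~\ref{S:front} recalls the algorithm. The proof occupies Section~\ref{S:triangle}, for one triangle, and Section~\ref{S:plane}, for planar meshes. Section~\ref{S:space} repeats it in higher dimensions. Section~\ref{S:examples} gives the examples that force the two corrections, and Section~\ref{S:outro} closes with open questions.

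\section{Causal Space-Time Meshing}
\label{S:problem}

We are given a target time $T>0$ and a \emph{ground mesh} $M$, a finite triangulation of a domain $X\subset\R^d$ with $n$ vertices. Time is scaled so that the wave speed is $1$. A facet in space-time satisfies the \emph{cone constraint} if it lies in the graph of an affine function $t$ with $\norm{\nabla t}\le1$. Information crosses such a facet only from below to above.

We want a simplicial mesh of $X\times[0,T]$, divided into an ordered list of small \emph{patches}. Every facet shared by two patches must satisfy the cone constraint and have the earlier patch underneath. We call such a mesh \emph{causal}. A discontinuous Galerkin solver can process it one patch at a time.

For a vertex $v$ of a $d$-simplex, let $w_v$ be the distance from $v$ to the hyperplane through the other vertices. For a vertex $p$ of $M$, let $\deg(p)$ be the number of $d$-simplices containing $p$, and let $\omega_p$ be the smallest value of $w_p$ among them.

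\subsection*{Previous Results}

\Ungor\ and Sheffer~\cite{US} introduced tent pitching for acute ground meshes. Erickson et al.~\cite{EGSU} removed the restriction on angles. Their Theorem~3 states that for any planar ground mesh and any $0<\e\le1/2$, their algorithm meshes $X\times[0,T]$ with at most
\begin{equation}
\frac{T}{\e}\sum_p\frac1{\omega_p}\ \text{ patches}
\qquad\text{and}\qquad
\frac{6T}{\e}\sum_p\frac1{\omega_p}\ \text{ tetrahedra.}
\label{eq:printed}
\end{equation}
(Our comments and statement numbers refer to the 2002 preprint; we have not compared the journal text.) Their proof solves the cone constraint for the new time value and then estimates the resulting square root. Its last step discards a term that is negative when the angle at the middle vertex is obtuse. In higher dimensions, they use projections onto facets and a recursion over faces, and they give no element count.

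Thite~\cite{Thite04} pointed out that the obtuse case is missing and remarked that the proof can be repaired. He went on to analyze a different algorithm, which also tolerates increasing wave speeds. Adaptive and higher-dimensional versions appear in \cite{Abedi,Mont,Thite05}.

The shortest earlier argument that we know is due to Gopalakrishnan, Sch\"oberl, and Wintersteiger~\cite{GSW}. They replace the cone constraint by a bound on the slope of every edge, which makes progress easy to see. However, that bound involves an unspecified constant depending on the shape regularity of the mesh. Their argument therefore concerns a different algorithm and does not give a count like \eqref{eq:printed}.

\subsection*{New Results}

We prove that the planar algorithm of \cite{EGSU} always lifts a vertex $p$ by at least $\e\omega_p$, unless $p$ reaches time $T$. The proof solves no equation and does not distinguish acute from obtuse angles. It extends to $\R^d$ for all $\e\le1/d$.

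The bounds \eqref{eq:printed} cannot be proved literally, because both are false as printed. The first overlooks rounding: it holds once we set aside the last tent at each vertex. In the second, the factor $6$ must also be replaced by $\deg(p)$, inside the sum. We prove the bounds in this form, and Section~\ref{S:examples} shows that no tent pitching algorithm can avoid either change.

The planar algorithm and its progress constraint belong to \cite{EGSU}. Inequality \eqref{eq:key} below is an elementary fact about linear finite elements, and nodal basis functions are already used to describe tents in \cite{GSW}. Our contribution is to read the progress constraint as a bound on one term of that inequality.

\section{The Advancing Front}
\label{S:front}

A \emph{front} is the graph of a function $t\colon X\to[0,T]$ that is affine on each simplex of $M$. A simplex is \emph{good} if $t$ satisfies both the cone constraint and a \emph{progress constraint} on it; the latter is \eqref{eq:prog} below in the plane, and \eqref{eq:progd} in general. The algorithm starts from $t=0$ and repeats the following step until $t=T$ everywhere.
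\begin{quote}
Choose any vertex $p$ with $t(p)<T$ that is no higher than any of its neighbors. Raise $t(p)$ to the largest value $t'(p)\le T$ for which every simplex containing $p$ is good.
\end{quote}
A globally lowest vertex is always eligible. The largest value exists because the constraints are closed conditions.

The region between the old and new fronts is a \emph{tent}, and each tent is one patch. It consists of $\deg(p)$ simplices, obtained by joining the new point $(p,t'(p))$ to the old front facets around $p$. Each of them meets the region already meshed exactly in its base. By induction, the simplices form a causal mesh of the region under the front. So we only have to bound the number of steps.

We need one tool. In a simplex, the barycentric coordinate $\lambda_v$ is the affine function that equals $1$ at $v$ and $0$ at the other vertices. It rises by $1$ along the altitude to $v$, so $\norm{\nabla\lambda_v}=1/w_v$. For any real number $s$ we have $t-s=\sum_v(t(v)-s)\lambda_v$, and the triangle inequality gives
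\begin{equation}
\boxed{\ \norm{\nabla t}\le\sum_v\frac{|t(v)-s|}{w_v}.\ }
\label{eq:key}
\end{equation}

\section{Lifting One Triangle}
\label{S:triangle}

Fix $0<\e\le1/2$. The progress constraint on a triangle requires
\begin{equation}
\boxed{\ t(v)\le\max_{u\ne v}t(u)+(1-\e)w_v\ }
\label{eq:prog}
\end{equation}
for each of its vertices $v$, where $u$ ranges over the other two. Raising one vertex only relaxes this inequality at the others. At the raised vertex it is inequality~(4) of \cite{EGSU}, so our algorithm is theirs.\footnote{One could also read \cite{EGSU} as imposing \eqref{eq:prog} with a minimum in place of the maximum. Lemma~\ref{L:triangle} holds under that reading too: its proof gives $t'(p)\le t(q)+(1-\e)w_p$, and the stricter constraint still implies $t(r)-t(q)\le(1-\e)w_r$.}

\begin{lemma}
\label{L:triangle}
A good triangle $pqr$ with $t(p)\le t(q)\le t(r)$ remains good when $t(p)$ is replaced by any value $t'(p)$ between $t(p)$ and $t(q)+\e w_p$.
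\end{lemma}

\begin{proof}
The progress constraint survives because $t'(p)\le t(q)+\e w_p\le t(r)+(1-\e)w_p$.

Since $\nabla t'$ depends affinely on $t'(p)$, its norm is convex, and it suffices to check the cone constraint at the two ends of the interval. At the lower end it holds by assumption. At the upper end, \eqref{eq:key} with $s=t(q)$ and the old progress constraint at $r$ give
\[
\norm{\nabla t'}\le\frac{\e w_p}{w_p}+\frac{t(r)-t(q)}{w_r}\le\e+(1-\e)=1.\qedhere
\]
\end{proof}

\section{Planar Ground Meshes}
\label{S:plane}

Every triangle around a local minimum accepts a lift of $\e\omega_p$, and the theorem follows by counting. Call a tent \emph{final} if it brings its vertex to time $T$.

\begin{theorem}
\label{Th:plane}
Let $M$ be any triangular mesh of a domain $X\subset\R^2$, let $T>0$, and let $0<\e\le1/2$. However the local minima are chosen, the algorithm builds a causal mesh of $X\times[0,T]$, lifting each vertex $p$ at most $\lceil T/(\e\omega_p)\rceil$ times. Apart from the $n$ final tents, the mesh has fewer than
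\[
\frac{T}{\e}\sum_p\frac1{\omega_p}\ \text{ patches}
\qquad\text{and}\qquad
\frac{T}{\e}\sum_p\frac{\deg(p)}{\omega_p}\ \text{ tetrahedra.}
\]
\end{theorem}

\begin{proof}
All triangles are good initially, and each step keeps them good. The chosen vertex $p$ is a lowest vertex of every triangle containing it. By Lemma~\ref{L:triangle}, all these triangles remain good at the value $\min\{T,\,t(p)+\e\omega_p\}$, so the algorithm lifts $p$ at least that far. Thus every non-final tent at $p$ has height at least $\e\omega_p$, and there are fewer than $T/(\e\omega_p)$ of them. Each contains $\deg(p)$ tetrahedra.
\end{proof}

The second count is at most the one in \eqref{eq:printed} whenever the average of $\deg(p)$, weighted by $1/\omega_p$, is at most $6$. Euler's formula guarantees this only for the unweighted average. For a single triangle with perimeter $P$ and area $A$, both counts equal $TP/(2A\e)$, the bound in Theorem~2 of \cite{EGSU}.

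The algorithm runs in constant time per element, with arithmetic and square roots at unit cost. Each triangle around $p$ imposes one quadratic and one linear inequality on $t'(p)$. To maintain a list of eligible vertices, we store with each vertex its number of strictly lower neighbors. A step changes these numbers only at $p$ and its neighbors. Hence a step takes $O(\deg(p))$ time and creates $\deg(p)$ elements.

\subsection*{Other Wave Speeds}

Suppose each triangle has its own bound $c$ on the wave speed, so that its cone constraint is $\norm{\nabla t}\le1/c$. Replace $w_v$ by $w_v/c$ in \eqref{eq:prog} and in the definition of $\omega_p$. Lemma~\ref{L:triangle}, applied to the function $ct$, then gives the same theorem. A good triangle stays good when $c$ decreases, so the bounds may also be lowered as the algorithm runs.

\section{Higher Dimensions}
\label{S:space}

In $\R^d$, the sum in \eqref{eq:key} has $d-1$ terms in place of the single term for $r$, so we divide the allowance $1-\e$ equally among them. Fix $0<\e\le1/d$. Let $s$ be the second smallest of the $d+1$ vertex times of a simplex, counted with multiplicity. The progress constraint requires
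\begin{equation}
\boxed{\ (d-1)\,(t(v)-s)\le(1-\e)w_v\ }
\label{eq:progd}
\end{equation}
for each vertex $v$. This is vacuous for $d=1$ and equivalent to \eqref{eq:prog} for $d=2$. For $d\ge3$ it takes the place of the recursive rule in \cite{EGSU}.

\begin{lemma}
\label{L:simplex}
Let $p,q,r_1,\dots,r_{d-1}$ be the vertices of a good simplex, in nondecreasing order of time. The simplex remains good when $t(p)$ is replaced by any value $t'(p)$ between $t(p)$ and $t(q)+\e w_p$.
\end{lemma}

\begin{proof}
Initially $s=t(q)$, and raising $p$ cannot decrease $s$. So \eqref{eq:progd} survives at every other vertex, and it holds at $p$ because $(d-1)\e\le1-\e$. By convexity, we again need to check the cone constraint only at the upper end. There, \eqref{eq:key} and the old progress constraint give
\[
\norm{\nabla t'}\le\e+\sum_{i=1}^{d-1}\frac{t(r_i)-t(q)}{w_{r_i}}\le\e+(1-\e)=1.\qedhere
\]
\end{proof}

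\begin{theorem}
\label{Th:space}
Theorem~\ref{Th:plane} holds for every simplicial mesh of a domain $X\subset\R^d$ and every $0<\e\le1/d$, with $(d+1)$-simplices in place of tetrahedra. For fixed $d$, the algorithm takes constant time per element.
\end{theorem}

\begin{proof}
Use Lemma~\ref{L:simplex} instead of Lemma~\ref{L:triangle} in the proof of Theorem~\ref{Th:plane}. For $d\ge2$, the progress constraint on a lift is the linear inequality $t'(p)\le t(r_1)+(1-\e)w_p/(d-1)$, so the running time is bounded as before.
\end{proof}

\section{Lower Bound Examples}
\label{S:examples}

Nothing above depends on this section, whose purpose is to justify our two changes to \eqref{eq:printed}. The first is immediate. Every vertex is lifted at least once, while both bounds in \eqref{eq:printed} tend to $0$ with $T$. For the second, we need an upper bound on the height of a tent.

\begin{lemma}
\label{L:lower}
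Any sequence of tents leading from $t=0$ to $t=T$ through fronts that satisfy the cone constraint contains at least $T/(2\omega_p)$ tents at each vertex $p$.
\end{lemma}

\begin{proof}
Consider a simplex in which $w_p=\omega_p$. A tent of height $h$ at $p$ adds $h\lambda_p$ to $t$ on this simplex, so $h/\omega_p=\norm{\nabla t'-\nabla t}\le2$.
\end{proof}

In particular, our counts, final tents included, are within a factor $\lceil2/\e\rceil$ of the best possible for tent pitching over $M$. For $\e=1/d$ this factor is $2d$. Thite's thesis~\cite{Thite05} contains earlier near-optimality results for tent pitching.

Now fix $\e$ and an integer $k>96/\e$. Form a fan of $k-1$ congruent triangles around $p=(0,0)$, with the other vertices spaced evenly along the upper unit semicircle, starting at $q=(1,0)$. Let $C$ be the value of $\sum_v1/\omega_v$ for this fan. Choose a positive $\delta\le\min\{1/2,1/C\}$, and attach the triangle $pqr$ with $r=(1/2,-\delta)$.

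The new triangle has area $\delta/2$ and side lengths between $1/2$ and $1$, so its altitudes lie between $\delta$ and $2\delta$. The resulting mesh therefore satisfies
\[
\deg(p)=k,\qquad \omega_p\le2\delta,\qquad \sum_v\frac1{\omega_v}\le C+\frac3\delta\le\frac4\delta.
\]
By Lemma~\ref{L:lower}, the tents at $p$ alone contain at least $kT/(4\delta)$ tetrahedra. But \eqref{eq:printed} allows at most $24T/(\e\delta)$, which is smaller. The excess grows linearly with $T$, so rounding cannot account for it. Since $k$ can be arbitrarily large, no other constant can replace the $6$.

\section{Further Research}
\label{S:outro}

The factor $2d$ between our upper and lower bounds arises from dividing the allowance equally and ignoring all cancellation in \eqref{eq:key}. Can a more careful schedule achieve a factor independent of the dimension?

The algorithms of \cite{Abedi,Thite04,Thite05} use more elaborate progress constraints to cope with refinement and with increasing wave speeds. It would be interesting to know whether those constraints also have a short analysis in barycentric coordinates.

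\end{document}
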